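\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\comp}{comp}
\DeclareMathOperator{\prize}{prize}
\DeclareMathOperator{\pen}{penalty}
\newcommand{\eps}{\epsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Euclidean Steiner Forest without Portals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper gives a short, self-contained proof that \emph{Euclidean Steiner
forest} has a polynomial-time approximation scheme (PTAS). The proof rests on
one lemma about randomly shifted dissections, which is applied once to an
optimal solution and once to the demand pairs. It uses neither portals nor
Arora's structure theorem, and it works in every fixed dimension. The same
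dynamic program then yields the results of Bateni and Hajiaghayi on
multiplicative prizes, symmetric or asymmetric: a bicriteria scheme for
collecting a fixed prize, and a PTAS for the prize-collecting objective.
\end{abstract}

\section{Introduction}

The \emph{Steiner forest} problem asks for a cheapest network that connects
given pairs of terminals. In general graphs it is APX-hard. The classical
approximation factor is $2$~\cite{AKR,GW}, and it was improved only
recently~\cite{AGHJM}. In the \emph{prize-collecting} version, a pair may be
left unconnected at a penalty.

Geometry permits much better guarantees. Arora~\cite{Arora} and
Mitchell~\cite{Mitchell} gave PTASs for Euclidean Steiner tree by dynamic
programming over a recursive dissection. Forests bring a new obstacle: a square
of the dissection may separate many terminals from their mates, and the dynamic
program cannot remember where each of them is sent. Borradaile, Klein and
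Mathieu~\cite{BKM} overcame this in the plane. They start from Arora's
portal-respecting solution and modify it further, so that terminals in a common
small \emph{cell} leave the square together. Bateni and Hajiaghayi~\cite{BH}
simplified that analysis and extended the algorithm to multiplicative prizes.
Theirs is the simplest earlier proof we know, and these two papers are the basis
of the later streaming algorithm of Czumaj et al.~\cite{CJKV}. With more
machinery, PTASs have also been obtained for doubling metrics~\cite{CHJ,BG} and
for planar and bounded-treewidth graphs~\cite{BHM,FL}.

\subsection{Problem definition}

Fix a dimension $d\ge2$; the setting of~\cite{BKM,BH} is $d=2$. The input
contains a set $V$ of $n$ terminals in $\R^d$. A \emph{network} is a finite graph
whose vertices are points of $\R^d$ and include the terminals. Its length is the
total Euclidean length of its edges. We allow cycles, since they can be removed
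at the end. In \emph{Steiner forest} we are given a graph $D$ of demand pairs on
$V$. We seek a shortest network that \emph{satisfies} $D$, that is, connects the
two ends of every edge of $D$.

In the multiplicative problems there are no demands. Each terminal $v$ has
weights $\phi^s(v),\phi^t(v)\ge0$, and
\[
 \prize(F)=\sum_{u,v\text{ connected in }F}\phi^s(u)\phi^t(v),\qquad
 \pen(F)=\sum_{u,v\text{ not connected in }F}\phi^s(u)\phi^t(v).
\]
The sums are over ordered pairs of terminals, with $u=v$ allowed.
\emph{Multiplicative prize-collecting Steiner forest} (MPCSF) minimizes
$\len(F)+\pen(F)$. The problem $S$-MPCSF minimizes $\len(F)$ subject to
$\prize(F)\ge S$. These are the asymmetric problems of~\cite{BH}, and the
symmetric ones are the case $\phi^s=\phi^t$.

\subsection{Our contribution}

We give new proofs of the following theorems, where $0<\eps,\eps'\le1$. All three
algorithms are deterministic.\footnote{Running times count operations on real
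numbers. For rational input, it suffices to approximate every edge length within
a factor $1+\eps/8$. The slack in~\eqref{eq:total} absorbs this, and the time
grows by a polynomial in the input length.}

\begin{theorem}\label{thm:sf}
Euclidean Steiner forest can be approximated within a factor $1+\eps$ in time
$n^{O(1/\eps^{d-1})}\,2^{\poly(1/\eps)}$.
\end{theorem}

\begin{theorem}\label{thm:bi}
Given a feasible instance of Euclidean $S$-MPCSF, a network with prize at least
$(1-\eps')S$ and length at most $1+\eps$ times the optimum can be found in time
$(n/\eps')^{O(1/\eps^{d-1})}\,2^{\poly(1/\eps)}$.
\end{theorem}

\begin{theorem}\label{thm:pc}
Euclidean MPCSF can be approximated within a factor $1+\eps$ in time
$n^{O(1/\eps^{d-1})}\,2^{\poly(1/\eps)}$.
\end{theorem}

For $d=2$ these statements contain Theorems 1--4 of~\cite{BH}, and the time in
Theorem~\ref{thm:bi} has the same form as the bound proved there. Our aim is
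simplicity rather than speed: for Steiner forest itself, the portal-based
algorithms of~\cite{BKM,BH} have a better dependence on $n$. The only outside
facts we use are that a Steiner minimal tree exists, lies in the convex hull of
its terminals, and has at most twice as many edges as terminals.

\subsection{Our techniques}

Consider a graph $E$ and a hyperplane of the dissection. On either side of the
hyperplane, group together the nearby endpoints of the edges of $E$ that cross
it. Lemma~\ref{lem:link} connects each such group by cheap \emph{links}. When $E$
is the solution, the links make all but a few crossing edges redundant. When $E$
is the demand graph, they allow the dynamic program to treat each group as a
single terminal.

The danger is that links cross other hyperplanes and need repair in their turn.
We avoid this by running links only between \emph{leaders}, where the leader of a
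box is the point whose neighbors reach farthest in a given direction. All links,
from all hyperplanes and scales, then leave a box through at most $2d$ points.
Section~\ref{sec:new} says which ingredients come from earlier work.

\section{Preliminaries}\label{sec:prelim}

Let $\gamma$ be the smallest power of two with $\gamma\ge20d/\eps$. Constants in
$O(\cdot)$ and $\poly(\cdot)$ may depend on $d$. Fix an optimal solution $F^*$ of
the problem at hand, and let $\OPT$ be its length, penalties not included.
Connecting more pairs never hurts, so we may take $F^*$ to be a union of Steiner
minimal trees. Our algorithms always try the network without edges, so assume
$\OPT>0$.

\paragraph{Rounding.}
Let $\Delta$ be the largest $\ell_\infty$-distance between two terminals that
$F^*$ connects. We try all of the at most $n^2$ possible values, and analyze the
correct one. Scale the instance so that $\Delta=\gamma n$. Comparing each tree of
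$F^*$ with a star gives $\gamma n\le\OPT\le d\gamma n^2$.

Put $W=2d\gamma n^2$. Whenever two consecutive values of a coordinate on $V$
differ by more than $W$, translate the terminals beyond the gap so that it
shrinks to $W$. A connected network shorter than $W$ cannot have terminals on
both sides of such a gap, before or after the shrinking. Networks shorter than
$W$ can therefore be carried between the two instances by translating their
components. We may thus assume $V\subseteq[0,L-1]^d$, where $L$ is a power of two
and $\gamma^2\le L\le\poly(n,\gamma)$.

Finally, round every coordinate of every terminal down to an integer. The
terminals keep their demands and weights, and now lie in $U=\{0,\dots,L-1\}^d$;
several may share a point. To \emph{lift} a network from the rounded instance,
join each terminal to its rounded position and, if the result is shorter than
$W$, undo the translations (otherwise discard it). Lifting loses no connection
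and adds length at most $dn\le(d/\gamma)\OPT$. Our choice of $\gamma$ gives
\begin{equation}\label{eq:total}
 (1+3d/\gamma)(1+4d/\gamma)+d/\gamma\le1+\eps/2 .
\end{equation}
As $W\ge2\OPT$, a network of length at most $(1+3d/\gamma)(1+4d/\gamma)\OPT$
therefore lifts to one of length at most $(1+\eps/2)\OPT$.

\begin{lemma}\label{lem:round}
There is a graph $F$ on $U$ that connects all pairs of terminals connected by
$F^*$, has length at most $(1+3d/\gamma)\OPT$, and has only edges of
$\ell_\infty$-length at most $\gamma$.
\end{lemma}

\begin{proof}
Cut each edge of $F^*$ into as few segments of length at most $\gamma$ as
possible. There are at most $\OPT/\gamma+2n\le3\OPT/\gamma$ segments in all.
Round their endpoints down. Each segment grows by at most $d$, and its
$\ell_\infty$-length stays at most $\gamma$ because $\gamma$ is an integer.
\end{proof}

\paragraph{The dissection.}
Choose a \emph{shift} $a\in U$ uniformly at random. For $r=1,2,4,\dots$, the
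\emph{boxes} of side $r$ are the sets $-a+ry+\{0,\dots,r-1\}^d$ with $y\in\Z^d$.
Any two boxes are nested or disjoint, and a box of side $r\ge2$ has $2^d$
\emph{children} of side $r/2$. The \emph{root} $\Omega=-a+\{0,\dots,2L-1\}^d$
contains $U$. Let $N=|\Omega|=\poly(n,\gamma)$. The \emph{cells} of a box of side
$\ell\ge\gamma$ are the $\gamma^d$ boxes of side $\ell/\gamma$ inside it.

A \emph{half-space} is a set $\{x\in\Z^d:x_i<z\}$ or $\{x\in\Z^d:x_i\ge z\}$ with
$z\in\Z$. Its \emph{outward direction} is $e_i$ or $-e_i$, respectively. It is
\emph{$r$-aligned} if it is a union of boxes of side $r$, which means that $r$
divides $z+a_i$. A half-space that splits $U$ has $0<z+a_i<2L$. It is therefore
$r$-aligned with probability $1/r$ if $r\le L$, and never if $r>L$. A box of side
$\ell$ is the intersection of $2d$ \emph{bounding} half-spaces, all
$\ell$-aligned.

For a graph $G$ and a set $X$, write $G[X]$ for the induced subgraph, and
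$\comp(G)$ for the number of components, isolated vertices included. The
\emph{exits} $\partial_GX$ are the points of $X$ that have a $G$-neighbor
outside $X$.

\section{Structural theorem}

Let $E$ be a graph on $U$. An \emph{$E$-group} is a set $C\cap\partial_Eh$, where
$C$ is a box of some side $r$ and $h\supseteq C$ is a $\gamma r$-aligned
half-space. Let $D^+$ be the demand graph $D$ together with all pairs that lie in
a common $D$-group. It depends only on the input and the shift, so the algorithm
can compute it. Put $k=2d\,3^d\gamma^{d-1}+4d$, and call a graph $G$ \emph{light}
if $|\partial_GR|\le k$ for every box $R$ of side at least $\gamma^2$.

\begin{theorem}\label{thm:struct}
Let $F$ be a graph on $U$ that satisfies $D$ and has only edges of
$\ell_\infty$-length at most $\gamma$. For some shift, there is a light graph
$F'$ on $U$ that satisfies $D^+$, connects all pairs connected by $F$, and has
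length at most $(1+4d/\gamma)\len(F)$.
\end{theorem}

The theorem follows from two applications of the next lemma.

\begin{lemma}\label{lem:link}
Let $E$ and $G$ be graphs on $U$ that do not depend on the shift. For a
half-space $h$, let $c(h)$ be the number of components of $G$ that meet
$\partial_Eh$. To each shift one can assign a graph $\Lambda$ on $U$ so that
\begin{enumerate}
\item[(a)] every $E$-group lies in one component of $G\cup\Lambda$;
\item[(b)] $|\partial_\Lambda R|\le2d$ for every box $R$; and
\item[(c)] the expected length of $\Lambda$ is at most
 $(\sqrt d/\gamma)\sum_hc(h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a direction $\omega\in\{\pm e_1,\dots,\pm e_d\}$, order the points $u\in U$
by decreasing value of $\max\{\langle\omega,v\rangle:uv\in E\}$. Put isolated
points last and break ties lexicographically. The \emph{$\omega$-leader} of a box
that meets $U$ is its first point in this order. Two facts are immediate.
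\begin{itemize}
\item[(L1)] The $\omega$-leader of a box is also the $\omega$-leader of every
 smaller box that contains this point.
\item[(L2)] If $h$ has outward direction $\omega$ and a box $B\subseteq h$ meets
 $\partial_Eh$, then the $\omega$-leader of $B$ is in $\partial_Eh$.
\end{itemize}
Treat each half-space $h$ with $\partial_Eh\ne\emptyset$ separately, using the
leaders for its outward direction. Perform rounds $r=2,4,8,\dots$ for as long as
$h$ is $\gamma r$-aligned. In round $r$, go lexicographically through the boxes
of side $r/2$ that meet $\partial_Eh$. For each, add a \emph{link} from its
leader to the leader of its parent, unless these two points are already connected
by $G$ and the earlier links of $h$. Let $\Lambda$ consist of the links of all
half-spaces.

(a) We show by induction on $r$ that $B\cap\partial_Eh$ lies in one component
whenever $B\subseteq h$ has side $r$ and $h$ is $\gamma r$-aligned. This is
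trivial for $r=1$. For $r\ge2$ it holds for each child of $B$. If the child meets
$\partial_Eh$, then the component in question contains the child's leader by
(L2), and round $r$ connects this point to the leader of $B$.

(b) Both ends of a link lie in some box $B$, and by (L1) each end is an
$\omega$-leader of the child of $B$ that contains it. Suppose that exactly one
end $u$ lies in $R$. Then $R$ meets $B$ without containing it, so $R$ lies inside
a child of $B$. By (L1), $u$ is the $\omega$-leader of $R$. There are only $2d$
choices of $\omega$.

(c) Let $h$ be given by coordinate $i$ and threshold $z$, and fix all coordinates
of the shift except $a_i$. The values of $a_i$ for which round $r$ takes place
are congruent modulo $\gamma r$, so they all give the same boxes of side at most
$r$. Hence round $r$ adds the same links whenever it takes place; let $m_r$ be
their number. By (L2), every link merges two components that meet $\partial_Eh$.
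Considering the value of $a_i$ with $L\mid z+a_i$, for which all possible rounds
take place, we get $\sum_rm_r\le c(h)$. Round $r$ takes place with probability
$1/(\gamma r)$, and its links have length at most $\sqrt d\,r$. The expected
length of the links of $h$ is thus at most
\[
 \sum_r\frac1{\gamma r}\cdot m_r\sqrt d\,r\le\frac{\sqrt d}{\gamma}\,c(h).
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
Let $t(h)$ be the number of edges of $F$ that leave $h$. An edge $uv$ leaves
exactly $2\|u-v\|_1$ half-spaces, so $\sum_ht(h)\le2\sqrt d\len(F)$. Apply
Lemma~\ref{lem:link} twice.
\begin{itemize}
\item Take $E=F$ and let $G$ have no edges, obtaining $\Lambda_1$. Here
 $c(h)=|\partial_Fh|\le t(h)$.
\item Take $E=D$ and $G=F$, obtaining $\Lambda_2$. A component of $F$ that meets
 $\partial_Dh$ also contains a point outside $h$, since $F$ satisfies $D$. So it
 has an edge leaving $h$, and again $c(h)\le t(h)$.
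\end{itemize}
By (c), some shift has $\len(\Lambda_1)+\len(\Lambda_2)\le(4d/\gamma)\len(F)$.
Fix it. Let $F_0$ be a minimal set of edges of $F$ such that $F_0\cup\Lambda_1$
connects all pairs connected by $F$, and put
$F'=F_0\cup\Lambda_1\cup\Lambda_2$. This graph has the required length, and it
satisfies $D^+$ by (a) for $\Lambda_2$.

It remains to show that $F'$ is light. Let $R$ have side $\ell\ge\gamma^2$. Its
cells have side at least $\gamma$. So an edge of $F_0$ that leaves $R$ goes from
a cell $C$ of $R$ to a box $C'$ of the same side that lies outside $R$ and is
adjacent to $C$, possibly diagonally. There are at most $2d\gamma^{d-1}\cdot3^d$
such pairs $(C,C')$. For each pair, some bounding half-space $h$ of $R$ contains
$C$ and is disjoint from $C'$, and both $h$ and its complement are
$\ell$-aligned. If two edges of $F_0$ joined $C$ to $C'$, then their ends in $C$
would lie in one $F$-group, and so would their ends in $C'$. By (a), $\Lambda_1$
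connects each of these groups, so one of the two edges could be dropped from
$F_0$. Hence each pair carries at most one edge. By (b), $\Lambda_1$ and
$\Lambda_2$ contribute at most $4d$ further exits.
\end{proof}

The added demands are useful because they leave few kinds of exits.

\begin{lemma}\label{lem:groups}
If $R$ is a box of side at least $\gamma$, then $\partial_{D^+}R$ is a union of
at most $2d\gamma^d$ $D$-groups.
\end{lemma}

\begin{proof}
Suppose that $u\in R$ lies in a $D$-group $C\cap\partial_Dh$ together with a
point outside $R$. Then $R\subseteq C\subseteq h$, so $u$ has a $D$-neighbor
outside $R$. This shows that $\partial_{D^+}R=\partial_DR$. The latter set is the
union of the groups $C\cap\partial_Dh$, where $C$ is a cell of $R$ and $h$ is a
bounding half-space of $R$.
\end{proof}

\section{The algorithm}

From now on we consider only the boxes inside $\Omega$ of side at least
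$\gamma^2$. There are at most $N$ of them. A \emph{piece} for such a box $R$ is a
pair $(H,P)$, where $H$ is a graph with vertex set $R$, and $P\subseteq R$ has at
most $k$ points. Its \emph{signature} consists of
\begin{itemize}
\item the set $P$;
\item the number of components of $H$, and the partition they induce on $P$; and
\item the number of components of $H\cup D^+[R]$, and the partition they induce
 on $P\cup\partial_{D^+}R$.
\end{itemize}
A graph $G$ on $\Omega$ \emph{uses} the piece $(H,P)$ if $G[R]=H$ and
$\partial_GR=P$. An \emph{exchange} then replaces the edges of $H$ in $G$ by
those of $H'$, where $(H',P)$ is a piece with the same signature.

\subsection{The dynamic programming}

For every choice of $\Delta$ and every shift, we build a table $T(R)$ of pieces
for each box $R$, from small boxes to large ones. First we list the
\emph{candidates} for $R$.
\begin{itemize}
\item If $R$ has side $\gamma^2$, every piece is a candidate.
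\item Otherwise, choose a piece $(H_j,P_j)\in T(R_j)$ for each child $R_j$ of
 $R$, any graph $J$ on $\bigcup_jP_j$, and any set $P\subseteq R$ of at most $k$
 points. Then $(J\cup\bigcup_jH_j,\,P)$ is a candidate.
\end{itemize}
We compute the signature of each candidate directly from its graph, and keep in
$T(R)$ one shortest candidate for each signature that occurs. At the end we lift
the graphs in all the tables $T(\Omega)$, and return the shortest result that
satisfies $D$.

\subsection{Proof of correctness}

\begin{lemma}\label{lem:exchange}
If $G$ satisfies $D^+$, then it still does so after an exchange.
\end{lemma}

\begin{proof}
The graph $G$ satisfies $D^+$ exactly when $\comp(G)=\comp(G\cup D^+)$. We show
that an exchange in $R$ changes neither number. Let $A$ be any graph on $\Omega$,
and let $\partial_AR\subseteq Q\subseteq R$. Contract each component of $A[R]$;
those that miss $Q$ become isolated vertices. This shows that $\comp(A)$ is
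determined by the edges of $A$ not inside $R$, the number of components of
$A[R]$, and the partition they induce on $Q$. Apply this to $A=G$ with $Q=P$, and
to $A=G\cup D^+$ with $Q=P\cup\partial_{D^+}R$.
\end{proof}

\begin{lemma}\label{lem:dp}
Every light graph on $\Omega$ can be turned into the graph of a piece in
$T(\Omega)$ by at most $N$ exchanges, none of which increases the length.
\end{lemma}

\begin{proof}
Visit the boxes from small to large. On reaching $R$, we will make the current
graph $G$ use a piece of $T(R)$ by one exchange in $R$. Such an exchange alters
only edges inside $R$. It therefore affects neither the exits of the boxes that
contain $R$ nor the pieces used in boxes disjoint from $R$.

Consequently, when we reach $R$ we still have $|\partial_GR|\le k$, and in each
child $R_j$, if there are any, $G$ uses a piece $(H_j,P_j)\in T(R_j)$. Every edge
of $G$ between two children has both ends in $\bigcup_jP_j$. So
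$(G[R],\partial_GR)$ is a candidate, and $T(R)$ contains a piece with the same
signature and no greater length. Exchange for that piece.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sf}]
Apply Theorem~\ref{thm:struct} to the graph of Lemma~\ref{lem:round}. By
Lemmas~\ref{lem:exchange} and~\ref{lem:dp}, for the resulting shift the table
$T(\Omega)$ contains a graph that satisfies $D^+\supseteq D$ and has length at
most $(1+3d/\gamma)(1+4d/\gamma)\OPT$. By~\eqref{eq:total}, its lift has length
at most $(1+\eps/2)\OPT$.

For the running time, we count the signatures of a box $R$. There are $N^{O(k)}$
choices for $P$, its partition, and the two numbers of components. Each group in
Lemma~\ref{lem:groups} is a clique of $D^+[R]$. The second partition is thus
determined by its restriction to $P$ and one point of each group, which leaves
$2^{\poly(\gamma)}$ choices. So every table has size
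$N^{O(k)}2^{\poly(\gamma)}$. A bound of the same form holds for the number of
candidates, since a smallest box has $\gamma^{2d}$ points and $J$ has at most
$2^dk$ vertices. The number of guesses, shifts and boxes is $\poly(n,\gamma)$.
Finally, $N=\poly(n,\gamma)$, $k=O(\gamma^{d-1})$ and $\gamma=O(1/\eps)$.
\end{proof}

\subsection{Highlights of the new ideas}\label{sec:new}

The shifted dissection is Arora's~\cite{Arora}, and so is the idea of weighing a
repair at scale $r$ against a probability proportional to $1/r$. The accounting
in Lemma~\ref{lem:link}(c) is close to his, and to the form it takes in the work
of Kisfaludi-Bak, Nederlof and W\k{e}grzycki~\cite{KNW}. Cells are due to
Borradaile et al.~\cite{BKM}. Chan, Hu and Jiang~\cite{CHJ} already required the
terminals of a cell to be connected only globally, rather than inside the box,
and bounded the number of added edges by the number of components. Nearby
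terminals are also merged in~\cite{BHM,FL}.

What we have not seen before is the routing of links through directional leaders,
and the resulting use of one lemma for both the solution and the demands. The
proofs in~\cite{BKM,BH} have several stages. They first establish Arora's
patching and portal properties. They then add cell boundaries to obtain a local
connectivity property, verify that the earlier properties survive, and pay for
the additions by a separate charging scheme. None of these stages is needed here,
and we do not prove the local property. By Lemma~\ref{lem:link}(b), the two sets
of links can simply be superimposed. In addition, feasibility is an equality of
two component counts, so the dynamic program needs no consistency rules.

\section{Multiplicative prizes}\label{sec:multi}

Now $D$ is empty, and the only change to the dynamic program is a longer
signature. We round numbers to a fixed relative precision. This is the trimming
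technique of Ibarra and Kim~\cite{IK} (see also~\cite{Woeginger}), and it is
related to the variable units of~\cite{BH}. Recording the penalty as well as the
prize avoids all subtractions, and with them the case analysis that~\cite{BH}
needs for MPCSF.

\subsection{The weighted signature}

Let $(H,P)$ be a piece for $R$. List the components of $H$ that meet $P$ in the
order of their lexicographically first points in $P$, and let $K_1,\dots,K_j$ be
their sets of terminals. Let $Z$ be the set of the remaining terminals in $R$.
Consider the following numbers, of which there are at most $2k+4$:
\begin{itemize}
\item the total weights $\phi^s(X)$ and $\phi^t(X)$ for $X=K_1,\dots,K_j,Z$; and
\item the sums $p$ and $\bar p$ of $\phi^s(u)\phi^t(v)$ over the pairs in
 $Z\times Z$ that $H$ does and does not connect, respectively.
\end{itemize}
Put $\eta=\eps'/(4N)$. For each of these numbers $x$, add to the signature the
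value $\lfloor\log_{1+\eta}x\rfloor$, or a special symbol if $x=0$. The proof of
Lemma~\ref{lem:dp} does not depend on what the signature records besides $P$, so
that lemma still holds.

\begin{lemma}\label{lem:weights}
An exchange changes each of $\prize(G)$ and $\pen(G)$ by a factor of at most
$(1+\eta)^2$.
\end{lemma}

\begin{proof}
Divide the terminals into the classes $K_1,\dots,K_j,Z$ and one singleton class
for each terminal outside $R$. Consider an ordered pair of classes
$(X,Y)\ne(Z,Z)$. The graph $G$ connects either all pairs in $X\times Y$ or none.
It connects none if $X$ or $Y$ is $Z$. Otherwise, the outcome is determined by
the partition of $P$ and the edges not inside $R$, which the exchange preserves.
Thus
\[
 \prize(G)=p+\sum_{(X,Y)\text{ connected}}\phi^s(X)\phi^t(Y),\qquad
 \pen(G)=\bar p+\sum_{(X,Y)\text{ not connected}}\phi^s(X)\phi^t(Y),
\]
with the same index sets before and after the exchange. All the numbers on the
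right are nonnegative, and each changes by a factor of at most $1+\eta$.
\end{proof}

\subsection{The fixed-prize and prize-collecting objectives}

\begin{proof}[Proof of Theorems~\ref{thm:bi} and~\ref{thm:pc}]
Lemma~\ref{lem:round} and Theorem~\ref{thm:struct} give, for some shift, a light
graph that connects all pairs connected by $F^*$. Its prize is at least that of
$F^*$, and its penalty is at most that of $F^*$. Apply Lemmas~\ref{lem:dp}
and~\ref{lem:weights} to it, noting that
$(1+\eta)^{2N}\le e^{\eps'/2}\le1+\eps'$. By~\eqref{eq:total}, one of the lifted
networks $\hat F$ has
\[
 \len(\hat F)\le(1+\eps/2)\len(F^*),\quad
 \prize(\hat F)\ge(1-\eps')\prize(F^*),\quad
 \pen(\hat F)\le(1+\eps')\pen(F^*).
\]
For $S$-MPCSF, return the shortest lifted network with prize at least
$(1-\eps')S$. For MPCSF, take $\eps'=\eps$ and return the lifted network that
minimizes length plus penalty.

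It remains to count signatures. Each recorded number $x$ is a sum of at most
$n^2$ terms of the form $\phi^s(u)$, $\phi^t(u)$ or $\phi^s(u)\phi^t(v)$. If
$x>0$ and $y$ is its largest term, then $y\le x\le n^2y$. There are at most
$3n^2$ possibilities for $y$, so $\lfloor\log_{1+\eta}x\rfloor$ takes only
$\poly(n,1/\eta)$ values, however large the weights are. The tables therefore
grow by a factor $(n/\eta)^{O(k)}$, and the time bounds follow as in
Theorem~\ref{thm:sf}.
\end{proof}

\section{Conclusion}

A single linking lemma controls both how a forest crosses the dissection and how
its demands do. Together with an exchange argument, it gives the approximation
schemes for Euclidean Steiner forest and its multiplicative variants in every
fixed dimension. The price of dispensing with portals is that exits may lie
anywhere, which puts $1/\eps$ in the exponent of $n$. It would be interesting to
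reach the near-linear running time of~\cite{BKM} with an equally short proof.

\begin{thebibliography}{99}\small
\bibitem{AKR} A.~Agrawal, P.~Klein and R.~Ravi. When trees collide: an
approximation algorithm for the generalized Steiner problem on networks.
\emph{SIAM J. Comput.} 24, 1995.

\bibitem{AGHJM} A.~Ahmadi, I.~Gholami, M.~Hajiaghayi, P.~Jabbarzade and
M.~Mahdavi. Breaking a long-standing barrier: $2-\eps$ approximation for Steiner
forest. \emph{FOCS}, 2025.

\bibitem{Arora} S.~Arora. Polynomial time approximation schemes for Euclidean
traveling salesman and other geometric problems. \emph{J. ACM} 45, 1998.

\bibitem{BG} Y.~Bartal and L.-A.~Gottlieb. Near-linear time approximation schemes
for Steiner tree and forest in low-dimensional spaces. \emph{STOC}, 2021.
arXiv:1904.03611.

\bibitem{BH} M.~Bateni and M.~Hajiaghayi. Euclidean prize-collecting Steiner
forest. \emph{Algorithmica} 62, 2012. Theorem numbers refer to arXiv:0912.1137.

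\bibitem{BHM} M.~Bateni, M.~Hajiaghayi and D.~Marx. Approximation schemes for
Steiner forest on planar graphs and graphs of bounded treewidth. \emph{J. ACM}
58, 2011. arXiv:0911.5143.

\bibitem{BKM} G.~Borradaile, P.~Klein and C.~Mathieu. A polynomial-time
approximation scheme for Euclidean Steiner forest. \emph{FOCS}, 2008; \emph{ACM
Trans. Algorithms} 11, 2015. arXiv:1302.7270.

\bibitem{CHJ} T-H.~H.~Chan, S.~Hu and S.~H.-C.~Jiang. A PTAS for the Steiner
forest problem in doubling metrics. \emph{SIAM J. Comput.} 47, 2018.
arXiv:1608.06325.

\bibitem{CJKV} A.~Czumaj, S.~H.-C.~Jiang, R.~Krauthgamer and P.~Vesel\'y.
Streaming algorithms for geometric Steiner forest. \emph{ICALP}, 2022.
arXiv:2011.04324.

\bibitem{FL} A.~E.~Feldmann and M.~Lampis. Parameterized algorithms for Steiner
forest in bounded width graphs. arXiv:2402.09835, 2024.

\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson. A general approximation
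technique for constrained forest problems. \emph{SIAM J. Comput.} 24, 1995.

\bibitem{IK} O.~H.~Ibarra and C.~E.~Kim. Fast approximation algorithms for the
knapsack and sum of subset problems. \emph{J. ACM} 22, 1975.

\bibitem{KNW} S.~Kisfaludi-Bak, J.~Nederlof and K.~W\k{e}grzycki. A Gap-ETH-tight
approximation scheme for Euclidean TSP. \emph{J. ACM} 72, 2025. arXiv:2011.03778.

\bibitem{Mitchell} J.~S.~B.~Mitchell. Guillotine subdivisions approximate
polygonal subdivisions: a simple polynomial-time approximation scheme for
geometric TSP, $k$-MST, and related problems. \emph{SIAM J. Comput.} 28, 1999.

\bibitem{Woeginger} G.~J.~Woeginger. When does a dynamic programming formulation
guarantee the existence of a fully polynomial time approximation scheme (FPTAS)?
\emph{INFORMS J. Comput.} 12, 2000.
\end{thebibliography}

\end{document}
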